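\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{ansatz}[equation]{Ansatz}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{litnote}[equation]{Literature Note}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Str}{\mathrm{String}}
\newcommand{\Sag}{\Omega^{\mathrm{Sag}}}
\newcommand{\Sug}{\Omega^{\mathrm{Sug}}}
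\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Snb}{S^1_{\mathit{nb}}}

\title{The Sagnotti string has no global anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global anomalies of the Sagnotti string, also called type $0'$B, are characters of an eleven-dimensional twisted string bordism group. Basile--Debray--Delgado--Montero showed that the corresponding groups vanish for the other two tachyon-free nonsupersymmetric string theories in ten dimensions, and left this case undecided. We prove that the remaining group is zero. We also determine the bordism groups in all lower dimensions, with generators. The proof combines a comparison with symplectic bordism and a secondary Wu formula for spin $11$-manifolds, which we derive from the Atiyah--Bott--Shapiro orientation.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
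\section{Introduction}

Since the work of Green--Schwarz~\cite{GS84}, anomaly cancellation has been a basic consistency test for string theories. The test has two parts. Local anomalies are recorded by a polynomial in characteristic classes. Once this polynomial cancels, there may still be global anomalies~\cite{Wit85}. In their modern formulation~\cite{DF94,FH21a}, these are characters of a bordism group, one dimension above that of spacetime, of manifolds on which the Bianchi identities of the theory have been solved. If that group is zero, there are no global anomalies. This strategy goes back to Witten and Stong~\cite{Wit86,Sto86}. More recently, homotopy theory has been used to prove anomaly cancellation for M-theory by Freed--Hopkins~\cite{FH21b} and for heterotic strings by Tachikawa--Yamashita~\cite{TY23}.

Three ten-dimensional string theories are known that have neither supersymmetry nor tachyons:
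the $\mathrm{SO}(16)\times\mathrm{SO}(16)$ heterotic string~\cite{AGMV86,DH86}, Sugimoto's $\Symp(16)$ orientifold~\cite{Sug99}, and Sagnotti's $\U(32)$ orientifold~\cite{Sag95,Sag97}. Basile--Debray--Delgado--Montero~\cite{BDDM24} identified the relevant bordism groups and proved that they vanish for the first two theories. For the Sagnotti string, whose Green--Schwarz mechanism also trivializes the third Chern class of the gauge bundle, their Adams spectral sequence calculation allowed two answers, $0$ and $\Z_2$. A global anomaly of order two therefore remained possible. To our knowledge, theirs is the best previous result on this question.

We settle the question here. Write $\Sag_k$ for the bordism group of closed spin $k$-manifolds with an $\SU(32)$-bundle and trivializations of $\frac12p_1+c_2$ and $c_3$. Our results, proved in \S\ref{s:results}, are the following.
\begin{itemize}
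\item The group $\Sag_{11}$ is zero (Theorem~\ref{thm:main}). So the Sagnotti string, like the other two theories, has no global anomalies (Corollary~\ref{cor:anomaly}).
\item We compute $\Sag_k$ for every $k\le 10$ (Theorem~\ref{thm:table}). In particular $\Sag_6=\Sag_7=0$.
\item In dimensions $8$, $9$ and $10$, indices of twisted Dirac operators are complete bordism invariants, and we give explicit generators.
\end{itemize}
The statements about bordism are unconditional. Their physical interpretation uses the same framework and the same integral Bianchi identities as~\cite{BDDM24}; see Ansatz~\ref{ans} and Definition~\ref{def:sag}.

Our method avoids the Adams spectral sequence for $\Sag_*$. A quaternionic bundle has canonically trivial $c_3$, so a background for the Sugimoto string gives one for the Sagnotti string. In our range of dimensions, the relative bordism groups are the stable homotopy groups of a spectrum with seven cells. From this we deduce that $\Sag_{11}$ is detected by a single mod $2$ characteristic number, $\int c_2a$, where $a$ is a class of degree $7$ that depends on the trivialization of $c_3$.

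The Wu formulas do not force this number to vanish. However, we show that $c_2a$ is the value on $c_4$ of the secondary cohomology operation that detects $\eta^2$. That operation is a differential in the Atiyah--Hirzebruch spectral sequence for connective real $K$-theory. Spin manifolds are oriented for this theory, so the differential cannot hit their top cohomology.

\subsection*{Outline}
In \S\ref{s:setup} we define the tangential structure and its index invariants. In \S\ref{s:compare} we compare it with the Sugimoto structure and reduce the problem to characteristic numbers. We prove the secondary Wu formula in \S\ref{s:wu} and the main theorems in \S\ref{s:results}. Appendix~\ref{app} computes the homotopy groups of the seven-cell spectrum.

\section{Anomalies and twisted string bordism}\label{s:setup}

This section turns the anomaly question into a problem in stable homotopy theory. Homology and cohomology have coefficients in $\Z_2=\Z/2$ unless we say otherwise, and we use the same symbol for a Chern class and its mod $2$ reduction. Thom spectra are normalized to have their Thom class in degree zero.

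\subsection{Backgrounds for the Sagnotti string}

Let $\lambda\in H^4(B\Spin;\Z)$ be the generator with $2\lambda=p_1$. It is additive under direct sums and reduces to $w_4$. For an $\SU$-bundle $V$ we have $\lambda(V_\R)=-c_2(V)$.

The Sagnotti string has Bianchi identities in degrees $2$, $4$ and $6$. The first trivializes $c_1$, which reduces the structure group from $\U(32)$ to $\SU(32)$. The other two give the following structure.

\begin{definition}[Basile--Debray--Delgado--Montero~\cite{BDDM24}]\label{def:sag}
A \emph{Sagnotti structure} on a manifold $M$ consists of a spin structure, an $\SU(32)$-bundle $V$, and trivializations of the integral classes $\lambda(TM)+c_2(V)$ and $c_3(V)$. Its classifying space is the homotopy fiber of
\begin{equation}\label{eq:fiber}
(\lambda+c_2,\ c_3)\colon B\Spin\times B\SU(32)\longrightarrow K(\Z,4)\times K(\Z,6).
\end{equation}
We denote the resulting bordism groups by $\Sag_*$.
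\end{definition}

In~\cite{BDDM24} this is called a String-$\SU(32)\langle c_3\rangle$ structure. We adopt the description of anomalies used there, which rests on~\cite{DF94,FH21a}.

\begin{ansatz}\label{ans}
After the Green--Schwarz mechanism has cancelled the anomaly polynomial, the remaining anomaly of the Sagnotti string is classified by a homomorphism $\Sag_{11}\to\U(1)$.
\end{ansatz}

\subsection{The Thom spectrum}

The map $B\SU(32)\to B\SU$ is $65$-connected, so we may and do replace $\SU(32)$ by $\SU$. Let $F$ be the homotopy fiber of $c_3\colon B\SU\to K(\Z,6)$. There is a fibration
\begin{equation}\label{eq:F}
K(\Z,5)\xrightarrow{\ i\ }F\longrightarrow B\SU,
\end{equation}
and we write $V$ also for the universal stable bundle on $F$. By Bott's theorem, $c_3$ takes the value $\pm2$ on a generator of $\pi_6B\SU\cong\Z$. Thus $F$ is $3$-connected, and its next homotopy groups are
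\begin{equation}\label{eq:piF}
\begin{array}{c|cccccccc}
k&4&5&6&7&8&9&10&11\\ \hline
\pi_kF&\Z&\Z_2&0&0&\Z&0&\Z&0.
\end{array}
\end{equation}

\begin{lemma}\label{lem:shear}
In degrees at most $12$, there is an isomorphism $\Sag_*\cong\pi_*(M\Str\wedge F^{-V})$.
\end{lemma}
\begin{proof}
This is the usual shearing argument; compare~\cite[\S10]{FH21a} and~\cite{BDDM24}. We have $\lambda(E)+c_2(V)=\lambda(E-V_\R)$. Hence the self-equivalence $(E,V)\mapsto(E-V_\R,V)$ of $B\Spin\times B\SU$ identifies the stable version of the fiber of~\eqref{eq:fiber} with $B\Str\times F$. Under this identification, the stable tangent bundle is the sum of the universal string bundle and $V_\R$. Take the Thom spectrum of its negative and apply the Pontryagin--Thom theorem.
\end{proof}

In particular, a Sagnotti manifold $M$ comes with a map $f\colon M\to F$. For $x\in H^*(F)$ we abbreviate $\langle f^*x,[M]\rangle$ to $\int_Mx$.

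\begin{remark}
The sign of $c_2$ in Definition~\ref{def:sag} does not affect these groups, because $V\mapsto -V$ is a self-equivalence of $B\SU$ that negates both $c_2$ and $c_3$.
\end{remark}

\subsection{Index invariants}\label{ss:index}

For a closed spin $k$-manifold $M$ with a virtual real bundle $E$, the Atiyah--Bott--Shapiro orientation~\cite{ABS64} gives a bordism invariant $\ind(M,E)\in KO_k$. Given a Sagnotti structure, put
\[
W=\mathfrak u(V)-32V_\R+1024.
\]
The complexification of $W$ is $(V-32)(\overline V-32)$, whose Chern character begins with $c_2^2$. We will use the homomorphisms
\[
\alpha(M)=\ind(M,1),\qquad \beta(M)=\ind(M,W)
\]
from $\Sag_k$ to $KO_k$, and, for even $k$, the integer-valued homomorphism
\[
I(M)=\int_M\widehat A(M)\,\mathrm{ch}(V-32).
\]
In dimension $8$, $\alpha$ is the $\widehat A$-genus and $\beta$ is the integer $\int_Mc_2^2$.

\begin{example}\label{ex:gens}
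The following manifolds have Sagnotti structures. In each case $H^6(M;\Z)=0$, so only the condition in degree $4$ needs checking. We add trivial summands to make the gauge bundles have rank $32$.
\begin{enumerate}
\item An almost parallelizable $3$-connected $8$-manifold $B$ with $\widehat A(B)=1$, with the trivial gauge bundle. Here $(\alpha,\beta,I)=(1,0,0)$.
\item The plane $\HP^2$ with its tautological quaternionic line bundle $\gamma$. The condition holds because $p_1(\HP^2)=p_1(\gamma_\R)$. With the standard orientation, $(\alpha,\beta)=(0,1)$.
\item The spheres $S^8$ and $S^{10}$ with generators of their reduced complex $K$-theory. With the appropriate signs, $I=1$ on both, and $\alpha=\beta=0$ on $S^8$.
\end{enumerate}
Let $\Snb$ be the circle with its Lie group framing. Taking the product with $\Snb$ multiplies $\alpha$ and $\beta$ by $\eta$. Recall that $\eta\colon KO_8\to KO_9\cong\Z_2$ is onto and that $\eta\colon KO_9\to KO_{10}$ is an isomorphism.
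\end{example}

\section{Comparing the Sagnotti and Sugimoto strings}\label{s:compare}

Our aim in this section is to show that mod $2$ characteristic numbers detect $\Sag_{11}$.

Since $H^5(B\Symp;\Z)=H^6(B\Symp;\Z)=0$, the forgetful map $B\Symp\to B\SU$ has a lift $j\colon B\Symp\to F$, unique up to homotopy. Inversion on $B\Symp$ identifies $B\Symp^{-V}$ with $M\Symp$. Define $C$ by the cofiber sequence
\[
M\Symp\xrightarrow{\ j\ }F^{-V}\longrightarrow C,
\]
and put $\Sug_k=\pi_k(M\Str\wedge M\Symp)$. In our range these are the bordism groups for the Sugimoto string.

\subsection{The Sugimoto bordism groups}

We use the classical calculation of the first symplectic bordism groups~\cite{Liu64,Ray72}:
\begin{equation}\label{eq:MSp}
\begin{array}{c|cccccccccccc}
k&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
\pi_kM\Symp&\Z&\Z_2&\Z_2&0&\Z&\Z_2&\Z_2&0&\Z^2&\Z_2&\Z_2^2&0.
\end{array}
\end{equation}

\begin{lemma}\label{lem:sug}
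For $k\le 7$ we have $\Sug_k\cong\pi_kM\Symp$. Moreover,
\[
\Sug_8\cong\Z^3,\qquad \Sug_9\cong\Z_2^2,\qquad \Sug_{10}\cong\Z_2^3,\qquad \Sug_{11}=0.
\]
\end{lemma}
\begin{proof}
Below degree $12$, the integral homology of $B\Str$ consists of one copy of $\Z$ in degree $0$ and one in degree $8$. At the prime $2$ this follows from Stong's calculation~\cite{Sto63}. Away from $2$, the space agrees with $K(\Z,8)$ in this range. So $M\Str$ has a cell structure with $11$-skeleton $S^0\cup e^8$.

Because $\pi_7M\Symp=0$, the smash product of this skeleton with the ring spectrum $M\Symp$ is $M\Symp\vee\Sigma^8M\Symp$. We obtain a map
\[
\pi_kM\Symp\oplus\pi_{k-8}M\Symp\longrightarrow\Sug_k
\]
that is bijective for $k\le10$ and onto for $k=11$. Now use~\eqref{eq:MSp}.
\end{proof}

\subsection{The cohomology of \texorpdfstring{$F$}{F}}

Let $\iota\in H^5(K(\Z,5))$ be the fundamental class.

\begin{lemma}\label{lem:HF}
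There is a unique class $a\in H^7(F)$ with $i^*a=\Sq^2\iota$. Through degree $12$, the following classes form a basis of $H^*(F)$.
\[
\begin{array}{c|l}
\text{degree}&\text{basis}\\ \hline
0&1\\
4&c_2\\
7&a\\
8&c_2^2,\quad c_4,\quad \Sq^1a\\
10&\Sq^2\Sq^1a\\
11&c_2a,\quad \Sq^4a\\
12&c_2^3,\quad c_2c_4,\quad c_6,\quad c_2\Sq^1a,\quad \Sq^5a
\end{array}
\]
The class $c_5$ is zero in $H^{10}(F)$.
\end{lemma}
\begin{proof}
We use the Serre spectral sequence of~\eqref{eq:F}. By Serre's calculation, through degree $12$ the cohomology of the fiber has the simple system of generators
\[
\iota,\quad \Sq^2\iota,\quad \Sq^3\iota,\quad \Sq^4\iota,\quad \Sq^5\iota=\iota^2,\quad \Sq^4\Sq^2\iota,\quad \Sq^5\Sq^2\iota.
\]
The class $\iota$ transgresses to $c_3$, and transgression commutes with Steenrod squares. In $H^*(B\SU)=\Z_2[c_2,c_3,\dots]$ the odd squares vanish, and the Wu formula gives
\[
\Sq^2c_3=0,\qquad \Sq^4c_3=c_5+c_2c_3.
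\]
So $\Sq^4\iota$ transgresses to $c_5+c_2c_3$, and the other five generators are permanent cycles.

The classes $c_3$ and $c_5+c_2c_3$ belong to a set of polynomial generators of $H^*(B\SU)$. Hence, through degree $12$, the $E_\infty$-page is the free $\Z_2[c_2,c_4,c_6]$-module on $1$ and the five permanent cycles. This gives $a$. By the Adem relations, the five cycles are the restrictions of $a$, $\Sq^1a$, $\Sq^2\Sq^1a$, $\Sq^4a$ and $\Sq^5a$. Finally, $c_3=0$ on $F$ implies $c_5=\Sq^4c_3+c_2c_3=0$.
\end{proof}

\begin{litnote}
The vanishing of $\Sug_{11}$ and the low-degree cohomology of $F$ are already in~\cite{BDDM24}. We have included proofs so that our argument does not depend on the spectral sequence calculations there.
\end{litnote}

\subsection{The relative groups}

\begin{proposition}\label{prop:C}
The spectrum $C$ is $6$-connected, and
\[
\pi_7C\cong\Z_2,\qquad \pi_8C\cong\Z_2,\qquad \pi_9C=0,\qquad \pi_{10}C\cong\Z,\qquad \pi_{11}C\cong\Z_2.
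\]
The mod $2$ Hurewicz map $\pi_{11}C\to H_{11}(C)$ is injective.
\end{proposition}
\begin{proof}
The spectrum $C$ is connective and of finite type. The Thom isomorphism identifies its homology with that of the pair $(F,B\Symp)$.

First invert $2$. Then $j$ is an isomorphism on $\pi_4$ and $\pi_8$, and $B\Symp$ has no other homotopy below degree $12$. By~\eqref{eq:piF}, the pair $(F,B\Symp)$ is $9$-connected, with $\pi_{10}\cong\Z[1/2]$ and $\pi_{11}=0$. The relative Hurewicz map is bijective through degree $10$ and onto in degree $11$. So, through degree $11$, the only integral homology of $C[1/2]$ is a copy of $\Z[1/2]$ in degree $10$. Since $\eta$ has order $2$, the same holds for the homotopy of $C[1/2]$.

Now localize at $2$. The map $j^*$ kills $a$, because $H^7(B\Symp)=0$. It therefore kills every basis element in Lemma~\ref{lem:HF} that involves $a$. It sends the remaining elements to a basis of $H^*(B\Symp)=\Z_2[c_2,c_4,c_6,\dots]$ in this range. Thus, if $U$ is the Thom class, $H^*(C)$ has the following basis through degree $12$:
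\[
aU,\quad (\Sq^1a)U,\quad (\Sq^2\Sq^1a)U,\quad c_2aU,\quad (\Sq^4a)U,\quad c_2(\Sq^1a)U,\quad (\Sq^5a)U.
\]
We have $\Sq^1U=\Sq^2U=\Sq^3U=0$ and $\Sq^4U=c_2U$. Put $y=aU$. By the Cartan formula:
\begin{itemize}
\item the first three basis elements are $y$, $\Sq^1y$ and $\Sq^2\Sq^1y$;
\item $\Sq^1\colon H^{11}(C)\to H^{12}(C)$ is an isomorphism;
\item $\Sq^4y=(\Sq^4a+c_2a)U\ne0$.
\end{itemize}
These are the hypotheses of Lemma~\ref{lem:cells} for $\Sigma^{-7}C_{(2)}$, and that lemma completes the proof.
\end{proof}

The unit map of $M\Str$ is $7$-connected and $C$ is $6$-connected, so $\pi_kC\to\pi_k(M\Str\wedge C)$ is an isomorphism for $k\le12$. In this range we therefore have a long exact sequence
\begin{equation}\label{eq:LES}
\dotsb\longrightarrow\Sug_k\longrightarrow\Sag_k\longrightarrow\pi_kC\xrightarrow{\ \partial\ }\Sug_{k-1}\longrightarrow\dotsb.
\end{equation}

\begin{corollary}\label{cor:detect}
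The homomorphism $\Sag_{11}\to\Z_2$ given by $M\mapsto\int_Mc_2a$ is injective.
\end{corollary}
\begin{proof}
Consider the composition
\[
\Sag_{11}\longrightarrow\pi_{11}(M\Str\wedge C)\longrightarrow H_{11}(C)\cong H_{11}(F,B\Symp),
\]
where the second map is induced by the Thom class $M\Str\to H\Z_2$. It sends $[M]$ to the image of $f_*[M]$. The first map is injective because $\Sug_{11}=0$, and the second is injective by Proposition~\ref{prop:C}. By Lemma~\ref{lem:HF}, a class in $\Sag_{11}$ is thus determined by $\int_Mc_2a$ and $\int_M\Sq^4a$.

These two numbers agree. Indeed, the fourth Wu class of a spin manifold is $w_4$. On $M$ this is the reduction of $\lambda(TM)=-c_2(V)$, so $\int_M\Sq^4a=\int_Mc_2a$.
\end{proof}

\section{A secondary Wu formula}\label{s:wu}

We now show that the number in Corollary~\ref{cor:detect} is always zero. This step uses only the spin structure and the trivialization of $c_3$.

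\subsection{The secondary operation}

For a CW complex $X$, consider the Atiyah--Hirzebruch spectral sequence for connective real $K$-theory, with $E_2^{p,-q}=H^p(X;\pi_qko)$. The groups $\pi_0ko$, $\pi_1ko$ and $\pi_2ko$ are $\Z$, $\Z_2$ and $\Z_2$, generated by $1$, $\eta$ and $\eta^2$. The differentials $d_2$ between these rows are given by $\Sq^2$, preceded by reduction mod $2$ in the row $q=0$.

\begin{definition}
For $x\in H^8(X;\Z)$ with $\Sq^2x=0$, let
\[
\Phi(x)=d_3(x)\in E_3^{11,-2}=H^{11}(X)/\Sq^2H^9(X).
\]
\end{definition}

The operation $\Phi$ is natural in $X$, and $\Phi(0)=0$. We need two more properties.

\begin{lemma}\label{lem:Phi}\hfill
\begin{enumerate}
\item If $X=S^8\cup_{\eta^2}e^{11}$ and $x$ generates $H^8(X;\Z)$, then $\Phi(x)\ne0$.
\item If $M$ is a closed spin $11$-manifold, then $\Sq^2H^9(M)=0$, and $\Phi(x)=0$ whenever it is defined.
\end{enumerate}
\end{lemma}
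\begin{proof}
For (1), the spectral sequence of a two-cell complex is the long exact sequence of its attaching map. So $d_3$ is multiplication by $\eta^2$ from $\pi_0ko$ to $\pi_2ko$, which is nonzero.

For (2), assume that $M$ is connected and choose a point $m\in M$. The group $E_\infty^{11,-2}$ is the image of
\[
\Z_2\cong\pi_2ko\cong ko^9(M,M\smallsetminus m)\longrightarrow ko^9(M).
\]
The Atiyah--Bott--Shapiro orientation gives a fundamental class in $ko_{11}(M)$ whose image in the local homology at $m$ is a generator. Pairing with this class is a left inverse to the displayed map. Hence $E_\infty^{11,-2}=E_2^{11,-2}\cong\Z_2$, so both $d_2$ and $d_3$ into this group vanish.
\end{proof}

\subsection{Evaluation on the fourth Chern class}

On $F$ we have $\Sq^2c_4=c_5=0$ and $H^9(F)=0$, by the Wu formula and Lemma~\ref{lem:HF}. So $\Phi(c_4)$ is an element of $H^{11}(F)$, with no indeterminacy.

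\begin{proposition}\label{prop:Phic4}
In $H^{11}(F)$ we have $\Phi(c_4)=c_2a$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:HF}, we can write $\Phi(c_4)=r\,\Sq^4a+s\,c_2a$ with $r,s\in\Z_2$.

To find $r$, restrict along $i\colon K(\Z,5)\to F$. The group $H^9(K(\Z,5))$ is spanned by $\Sq^4\iota$, and
\[
\Sq^2\Sq^4\iota=\Sq^6\iota+\Sq^5\Sq^1\iota=0,
\]
because $\iota$ has degree $5$ and is the reduction of an integral class. So $\Phi$ has no indeterminacy on $K(\Z,5)$ either. The integral Chern classes restrict to zero under $i$. Therefore
\[
0=\Phi(i^*c_4)=i^*\Phi(c_4)=r\,\Sq^4\Sq^2\iota.
\]
Since $\Sq^4\Sq^2\iota\ne0$, we get $r=0$.

It remains to show that $\Phi(c_4)\ne0$. Let $V_1$ be an $\SU$-bundle on $S^4$ for which $u=c_2(V_1)$ is a generator. Its classifying map extends over $P=S^4\cup_{\eta^2}e^7$, because $\eta^2$ has finite order and $\pi_6B\SU$ is torsion-free. Call the extended bundle $V_2$, and put $v=c_2(V_2)$.

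On $X=S^4\times P$, consider the external direct sum $V_1\oplus V_2$. The cells of $X$ have dimensions $0$, $4$, $4$, $7$, $8$ and $11$. Hence $H^6(X;\Z)=0$, and the classifying map of the sum lifts to a map $g\colon X\to F$. The Whitney formula gives $g^*c_4=uv$.

The class $uv$ is the pullback of a generator along the quotient map
\[
X\longrightarrow S^4\wedge P=S^8\cup_{\eta^2}e^{11}.
\]
This map is an isomorphism on $H^{11}$, and $H^9(X)=0$. By Lemma~\ref{lem:Phi}(1), $g^*\Phi(c_4)=\Phi(uv)\ne0$. So $s=1$.
\end{proof}

\begin{corollary}[Secondary Wu formula]\label{cor:wu}
For every closed spin $11$-manifold $M$ and every map $f\colon M\to F$, we have $\int_Mc_2a=0$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:Phic4} and naturality, $f^*(c_2a)$ represents $\Phi(f^*c_4)$. By Lemma~\ref{lem:Phi}(2), this value is zero and has no indeterminacy.
\end{proof}

\begin{litnote}
Evaluating secondary operations in the top degree of a spin manifold is a classical technique; see, for example, Brown--Peterson~\cite{BP66}. Lemma~\ref{lem:Phi} is standard. The new input here is the identity in Proposition~\ref{prop:Phic4}.
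\end{litnote}

\section{Results for the Sagnotti string}\label{s:results}

We begin with dimension $11$. The answer there also determines a boundary map in~\eqref{eq:LES} that we need in dimension $10$.

\subsection{Global anomalies}

\begin{theorem}\label{thm:main}
Every closed $11$-manifold with a Sagnotti structure bounds a compact manifold with a Sagnotti structure. That is, $\Sag_{11}=0$.
\end{theorem}
\begin{proof}
The homomorphism $M\mapsto\int_Mc_2a$ is injective by Corollary~\ref{cor:detect} and zero by Corollary~\ref{cor:wu}.
\end{proof}

\begin{corollary}\label{cor:anomaly}
Assuming Ansatz~\ref{ans}, the Sagnotti string has no global gauge, gravitational or mixed anomalies.
\end{corollary}

\begin{remark}
Because the whole group vanishes, the conclusion does not require computing the contribution of any particular field, such as the four-form with self-dual field strength. It applies to the backgrounds of Definition~\ref{def:sag}. We make no claim about larger classes of backgrounds, such as bundles for a central quotient of the gauge group.
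\end{remark}

\subsection{Bordism groups in lower dimensions}

\begin{theorem}\label{thm:table}
The groups $\Sag_k$ for $k\le11$ are as follows. In dimensions $8$, $9$ and $10$, the listed invariants of \S\ref{ss:index} give isomorphisms onto the listed groups, and the generators carry the structures of Example~\ref{ex:gens}.
\begin{center}\upshape
\begin{tabular}{clll}
\toprule
$k$&$\Sag_k$&Generators&Invariants\\
\midrule
$0$&$\Z$&a point&\\
$1$&$\Z_2$&$\Snb$&\\
$2$&$\Z_2$&$(\Snb)^2$&\\
$3$&$0$&&\\
$4$&$\Z$&a K3 surface with $\int c_2=24$&\\
$5$&$\Z_2$&$S^5$ with the essential map to $F$&\\
$6$&$0$&&\\
$7$&$0$&&\\
$8$&$\Z^3$&$B$,\quad $\HP^2$,\quad $S^8$&$(\alpha,\beta,I)$\\
$9$&$\Z_2^2$&$B\times\Snb$,\quad $\HP^2\times\Snb$&$(\alpha,\beta)$\\
$10$&$\Z_2^2\oplus\Z$&$B\times(\Snb)^2$,\quad $\HP^2\times(\Snb)^2$,\quad $S^{10}$&$(\alpha,\beta,I)$\\
$11$&$0$&&\\
\bottomrule
\end{tabular}
\end{center}
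\end{theorem}
\begin{proof}
We insert Lemma~\ref{lem:sug} and Proposition~\ref{prop:C} into~\eqref{eq:LES}.

One observation is needed in dimensions $5$ and $6$. For these $k$, the group $\Sug_k\cong\Z_2$ is generated by $S^k$ with the nontrivial element of $\pi_kB\Symp\cong\Z_2$. Indeed, the $KSp$-valued index of the reduced bundle is a bordism invariant, and on spheres it is the suspension isomorphism $\widetilde{KSp}(S^k)\cong KSp_k$.

\emph{Dimensions at most $5$.} Since $C$ is $6$-connected, $\Sag_k\cong\Sug_k$. The generators for $k\le2$ come from framed bordism. The K3 surface has $\int\lambda=-24$, so a bundle with $\int c_2=24$ gives it a Sagnotti structure. It generates $\Sag_4\cong\Z$ by Rokhlin's theorem. The generator in dimension $5$ comes from the observation above.

\emph{Dimensions $6$ and $7$.} The map $\Sug_6\to\Sag_6$ is onto. It is also zero, because $\Sug_6$ is generated by a sphere and $\pi_6F=0$. So $\Sag_6=0$, and $\partial\colon\pi_7C\to\Sug_6$ is a surjection between groups of order $2$. It is therefore injective. Since $\Sug_7=0$, we get $\Sag_7=0$.

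\emph{Dimension $8$.} Since $\pi_9C=0$ and $\Sug_7=0$, there is an exact sequence
\[
0\longrightarrow\Sug_8\cong\Z^3\longrightarrow\Sag_8\longrightarrow\Z_2\longrightarrow0.
\]
A Dirac operator in dimension $8$ twisted by a quaternionic bundle has even index. So $I$ is even on $\Sug_8$, while $I(S^8)=1$. It follows that $\Sug_8$ is exactly the subgroup on which $I$ is even. That subgroup contains all torsion elements, so $\Sag_8$ is torsion-free of rank $3$. By Example~\ref{ex:gens}, the three listed manifolds map to a basis of $\Z^3$ under $(\alpha,\beta,I)$. Hence this map is an isomorphism.

\emph{Dimension $9$.} Since $\pi_9C=0$, the group $\Sag_9$ is a quotient of $\Sug_9$ and has order at most $4$. The map $(\alpha,\beta)$ sends the two listed manifolds to a basis of $\Z_2^2$, so it is an isomorphism.

\emph{Dimension $10$.} By Theorem~\ref{thm:main}, there is an exact sequence
\[
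0\longrightarrow\Z_2\xrightarrow{\ \partial\ }\Sug_{10}\cong\Z_2^3\longrightarrow\Sag_{10}\longrightarrow\Z\longrightarrow\Sug_9.
\]
The last group is finite. So $\Sag_{10}$ has rank $1$, and its torsion subgroup has order $4$. The two products with $(\Snb)^2$ are torsion classes, and $(\alpha,\beta)$ sends them to a basis of $\Z_2^2$. Thus $(\alpha,\beta)$ is an isomorphism on the torsion subgroup. Finally, $I(S^{10})=1$, so $I$ identifies the quotient by torsion with $\Z$.
\end{proof}

\appendix
\section{Calculation of the homotopy groups of the cofiber}\label{app}

This appendix supplies the $2$-local calculation used in Proposition~\ref{prop:C}. All spectra are localized at $2$. We use the first stable stems~\cite{Tod62}: $\pi_1^s$ and $\pi_2^s$ have order $2$ and are generated by $\eta$ and $\eta^2$; $\pi_3^s$ is cyclic of order $8$, generated by $\nu$, with $4\nu=\eta^3$; and $\pi_4^s=0$. We also use $\langle2,\eta,2\rangle=\eta^2$.

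\begin{lemma}\label{lem:cells}
Let $Y$ be a bounded-below spectrum of finite type whose mod $2$ cohomology vanishes in negative degrees. Suppose that:
\begin{enumerate}
\item in degrees at most $3$, $H^*(Y)$ has a basis $y$, $\Sq^1y$, $\Sq^2\Sq^1y$, with $y$ of degree $0$;
\item $H^4(Y)$ has dimension $2$, and $\Sq^1\colon H^4(Y)\to H^5(Y)$ is an isomorphism;
\item $\Sq^4y\ne0$.
\end{enumerate}
Then $Y$ is connective, the groups $\pi_0Y,\dots,\pi_4Y$ are $\Z_2,\ \Z_2,\ 0,\ \Z_{(2)},\ \Z_2$, and the mod $2$ Hurewicz map is injective on $\pi_4Y$.
\end{lemma}
\begin{proof}
Choose a minimal cell structure, with one cell for each element of a basis of mod $2$ homology. The $2$-skeleton is the Moore spectrum $N=S^0\cup_2e^1$. The $3$-skeleton is $Q=N\cup_\theta e^3$. Since $\Sq^2\Sq^1y\ne0$, the class $\theta\in\pi_2N$ projects to $\eta$ on the top cell of $N$.

Let $b\colon S^0\to N$ be the inclusion of the bottom cell. The exact sequences
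\[
0\longrightarrow\pi_k^s/2\longrightarrow\pi_kN\longrightarrow\{x\in\pi_{k-1}^s:2x=0\}\longrightarrow0
\]
give the following.
\begin{itemize}
\item The groups $\pi_0N$ and $\pi_1N$ have order $2$.
\item The group $\pi_2N$ is cyclic of order $4$, because $\langle2,\eta,2\rangle=\eta^2$. It is generated by $\theta$.
\item The group $\pi_3N$ is $\Z_2^2$, with basis $b\nu$ and $\theta\eta$.
\item The group $\pi_4N$ has order $2$. It is generated by $\theta\eta^2$, which projects to $\eta^3\ne0$.
\end{itemize}
Now use the exact sequence
\[
\pi_{k-2}^s\xrightarrow{\ \theta\ }\pi_kN\longrightarrow\pi_kQ\longrightarrow\pi_{k-3}^s\xrightarrow{\ \theta\ }\pi_{k-1}N.
\]
It gives
\[
\pi_0Q\cong\pi_1Q\cong\Z_2,\qquad \pi_2Q=0,\qquad \pi_3Q\cong\Z_2\oplus\Z_{(2)},\qquad \pi_4Q=0,
\]
where the torsion in $\pi_3Q$ is generated by $b\nu$. This proves the claims about $\pi_kY$ for $k\le2$.

The quotient $Y/Q$ is $3$-connected. By (2), $\pi_4(Y/Q)\cong H_4(Y/Q;\Z_{(2)})\cong\Z_2^2$. In particular, the mod $2$ Hurewicz map is injective on this group. Consider the exact sequence
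\[
0=\pi_4Q\longrightarrow\pi_4Y\longrightarrow\pi_4(Y/Q)\xrightarrow{\ \delta\ }\pi_3Q\longrightarrow\pi_3Y\longrightarrow0.
\]
The image of $\delta$ is finite and is generated by the attaching maps of the two $4$-cells. If it were zero, the $4$-skeleton would be $Q\vee S^4\vee S^4$, contradicting (3). So the image is the torsion subgroup $\Z_2$ of $\pi_3Q$. Hence $\pi_3Y\cong\Z_{(2)}$ and $\pi_4Y\cong\Z_2$.

Finally, the composition $\pi_4Y\to\pi_4(Y/Q)\to H_4(Y/Q)$ is injective, and it factors through the mod $2$ Hurewicz map of $Y$. So that map is injective too.
\end{proof}

\end{document}
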